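\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Bun}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\w}{\vec{w}}
\newcommand{\vv}{\vec{v}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Stembridge Stability for Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the analogue, for the fusion rules of any simple, simply connected group, of Stembridge's stability conjecture for Kronecker coefficients. Ranks of conformal blocks stabilize in a given direction exactly when the conjugacy classes attached to that direction carry a unique unitary local system. This is decided by one Verlinde number, at a dilation that depends only on the group. We give an explicit stable range, and we identify the stable rank with a multiplicity for the centralizer of the local system. In every other direction with nonzero blocks, the normalized ranks converge to an integer given by a similar formula. The proofs use generalized theta functions on stacks of parahoric bundles.
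\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex group, with Lie algebra $\mathfrak g$ and highest root $\theta$. By \emph{weight data} we mean a tuple $\w=(\lambda_1,\dots,\lambda_n;\ell)$ of dominant integral weights and an integer level, with $\langle\lambda_i,\theta\rangle\le\ell$. On an $n$-pointed curve $X$ of genus $g$, such data define a finite dimensional space of conformal blocks. Its dimension $r(\w)$ depends on the curve only through $g$, which we fix. For three points on the sphere these numbers are the fusion coefficients of $G$. In genus zero the dual spaces form a vector bundle on $\overline{M}_{0,n}$, whose first Chern class is a nef divisor $\mathbb{D}_{\w}$.

Weight data can be added. Suppose that $\ell\ge1$ and $r(\w)\ne0$. Then for any weight data $\vv$ the sequence
\[
r(\vv),\quad r(\vv+\w),\quad r(\vv+2\w),\quad\dots
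\]
is nondecreasing. We call $\w$ \emph{stable} if this sequence is eventually constant for every $\vv$. The familiar example is $\w=(0,\dots,0;1)$ in genus zero: as the level grows, fusion coefficients become tensor product multiplicities. The problem solved in this paper is to find all stable directions, to say when the sequence has stabilized, and to compute its limit.

Let $K\subset G$ be a maximal compact subgroup, and put $t_i=\exp(2\pi\sqrt{-1}\,\lambda_i/\ell)$. Let $\mathcal R_{\w}$ be the space of conjugacy classes of homomorphisms from the fundamental group of the punctured curve to $K$ whose monodromy at the $i$-th puncture is conjugate to $t_i$. Set
\[
N_G=2\,t\,h^\vee(\dim\mathfrak g)^2,
\]
where $h^\vee$ is the dual Coxeter number and $t\in\{1,2,3\}$ is the ratio of the squared lengths of a long and a short root. Our main result is the following.

\begin{thm}\label{main}
Let $\w$ be weight data of positive level with $r(\w)\ne0$. The following are equivalent.
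\begin{enumerate}
\item $\w$ is stable.
\item For some $\vv$, the sequence $r(\vv+N\w)$ is bounded and not identically zero.
\item $r(N\w)=1$ for all $N\ge1$.
\item $r(N_G\w)=1$.
\item $\mathcal R_{\w}$ is a single point.
\end{enumerate}
\end{thm}

Each stable direction also gives linear relations among nef divisors.

\begin{cor}\label{divisors}
Let $g=0$ and let $\w$ be stable. For every $\vv$, and every $N$ in the range \eqref{range} below,
\[
\mathbb{D}_{\vv+(N+1)\w}=\mathbb{D}_{\vv+N\w}+r(\vv+N\w)\,\mathbb{D}_{\w}.
\]
\end{cor}

For Kronecker coefficients, the equivalence of (1) and (3) was conjectured by Stembridge \cite{St} and proved by Sam and Snowden \cite{SS}. Paradan \cite{Pa} extended it to branching multiplicities of compact groups and computed the stable values. Pelletier \cite{Pe} obtained bounds for stable ranges by comparing semistable loci. These results concern actions of finite dimensional groups. They cover tensor product multiplicities, but not fusion coefficients at finite level. We do not know of a printed conjecture, or an earlier general result, in the fusion setting.

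The equivalence of (3) and (4) is a version of Fulton's conjecture. In type $A$ the condition $r(\w)=1$ already implies (3), by Knutson, Tao and Woodward \cite{KTW} for tensor products and by Belkale's quantum generalization (see \cite{Be}). This is false for other groups; see \cite{BKR} and Example \ref{dilation}. Our replacement comes from the following statement, in which the exponent is independent of the genus, the number of points, the weights and the level.

\begin{thm}\label{uniform}
Let $\w$ be any weight data of positive level. For every $\w$-semistable parabolic $G$-bundle, some generalized theta function of weight $N_G\w$ is nonzero at that bundle.
\end{thm}

The proof adapts the dimension count of Popa \cite{Po} and Popa--Roth \cite{PR} for vector bundles. The constant $N_G$ is far from optimal, and we do not determine the best one.

\subsection{Stable ranks}

Fix $\w$ as in Theorem \ref{main}, and let $\vv=(\nu_1,\dots,\nu_n;m)$ be any weight data.

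\subsubsection{The local data}
A point $\rho\in\mathcal R_{\w}$ determines a polystable parahoric bundle $E_\rho$, and with it three objects, which are defined precisely in Section \ref{prelim}.
\begin{itemize}
\item The reductive group $H=\operatorname{Aut}(E_\rho)$. It is the centralizer in $G$ of the image of $\rho$.
\item The $H$-module $T$ of first order deformations of $E_\rho$.
\item An $H$-module $F_{\vv}$, which as a vector space is $F_1\otimes\dots\otimes F_n$.
\end{itemize}
To describe $F_i$, take the nodes of the affine Dynkin diagram at which the labels of $(\lambda_i,\ell)$ vanish. They form the Dynkin diagram of the centralizer $Z_i$ of $t_i$. Then $F_i$ is dual to the irreducible representation of the semisimple part of $\operatorname{Lie}Z_i$ whose labels are those of $(\nu_i,m)$ at these nodes.

\subsubsection{Stable directions}
Let $x_j$ run through the fundamental coweights, and set
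\[
b(\vv,\w)=\max_j\ \sum_{i=1}^n\ \max_{u\in W}\Bigl|\Bigl\langle \nu_i-\frac m\ell\lambda_i,\ u x_j\Bigr\rangle\Bigr|.
\]
The range in which we work is that of the integers $N\ge0$ with
\begin{equation}\label{range}
N+\frac m\ell>b(\vv,\w).
\end{equation}

\begin{thm}\label{value}
Suppose that $\mathcal R_{\w}=\{\rho\}$. Then for all $N$ in the range \eqref{range},
\[
r(\vv+N\w)=\dim\bigl(\CC[T]\otimes F_{\vv}\bigr)^H .
\]
\end{thm}

In Example \ref{level} the range \eqref{range} starts exactly one step after stabilization occurs. For irreducible local systems the formula is a product.

\begin{cor}\label{product}
Suppose that $\mathcal R_{\w}=\{\rho\}$ and that $H$ is the center of $G$. If $\sum\nu_i$ lies in the root lattice, then $r(\vv+N\w)=\prod_i\dim F_i$ in the range \eqref{range}.
\end{cor}

\subsubsection{Arbitrary directions}
If $\w$ is not stable, a weaker form of stability survives.

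\begin{thm}\label{ratio}
For any $\rho\in\mathcal R_{\w}$,
\[
\lim_{N\to\infty}\frac{r(\vv+N\w)}{r(N\w)}=\rk_{\CC[T]^H}\bigl(\CC[T]\otimes F_{\vv}\bigr)^H .
\]
In particular the limit is an integer. It is zero if and only if $r(\vv+N\w)=0$ for all $N$.
\end{thm}

\subsection{Outline of the proof}

Conformal blocks are sections of line bundles on a stack $\Par$ of parabolic bundles, and each choice of weight data defines a semistable locus in $\Par$. Infinitely many parabolic reductions enter into semistability, since their degrees are unbounded. However, the degree disappears when we compare $\vv$ with the rational multiple of $\w$ of the same level. This shows that, in the range \eqref{range}, blocks of weight $\vv+N\w$ can be computed on the $\w$-semistable locus.

That locus is a bundle of flag varieties over a stack of semistable parahoric bundles, whose moduli space is $\mathcal R_{\w}$. Pushing forward gives coherent sheaves on the moduli space, and the slice theorem computes their ranks. When the moduli space is a point, these ranks are the dimensions we want. Finally, Theorem \ref{uniform} shows that a single section of weight $N_G\w$ forces the moduli space to be a point.

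\subsection{Outline of the paper}

Section \ref{prelim} states the results that we use. Section \ref{sections} proves Theorem \ref{uniform}. Section \ref{compare} compares the semistable loci. Section \ref{conclusion} proves the remaining results and gives examples.

\subsection{Notation and conventions}

Everything is over $\CC$. The curve $X$ is smooth, connected and projective, with distinct marked points $p_1,\dots,p_n$. We assume $n\ge3$, since adding points of weight zero changes neither $r(\w)$ nor $\mathcal R_{\w}$.

Fix a Borel subgroup $B$ and a maximal torus, with Weyl group $W$, root lattice $Q$, simple roots $\alpha_j$, fundamental weights $\omega_j$ and maximal parabolics $P_j$. The invariant form is normalized by $\langle\theta,\theta\rangle=2$, and is used to identify the Cartan subalgebra with its dual. Thus $x_j=c_j\omega_j$, where $c_j=2/\langle\alpha_j,\alpha_j\rangle$ is an integer. A root and an integral weight have inner product in $\frac1t\mathbb Z$. We write $\hom$ for $\dim\Hom$.

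\section{Preliminaries on conformal blocks and parahoric bundles}\label{prelim}

\subsection{Generalized theta functions}

Let $\Par$ be the stack of $G$-bundles on $X$ with a reduction to $B$ at each $p_i$. It is smooth and irreducible. By the Harder--Narasimhan stratification, it has an open substack of finite type whose complement has codimension at least two.

\begin{thm}[Laszlo--Sorger \cite{LS}, Sorger \cite{So}]\label{LS}
The group $\Pic\Par$ is the free abelian group of tuples $\w=(\lambda_1,\dots,\lambda_n;\ell)$ of integral weights and an integer. For weight data $\w$, the sections of the corresponding line bundle $\LL_{\w}$ form the space of conformal blocks. The line bundles associated with the flags at the $p_i$ have level zero. The inverse determinant of cohomology of the adjoint bundle has level $2h^\vee$.
\end{thm}

Since $\Par$ is integral, multiplication by a nonzero section is injective. This gives the monotonicity mentioned in the introduction. The center of $G$ acts on $\LL_{\w}$ through the class of $\pm\sum\lambda_i$. Hence $r(\w)\ne0$ implies $\sum\lambda_i\in Q$.

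A reduction $\sigma$ of a point of $\Par$ to $P_j$ has a degree $d\in\mathbb Z$, and positions $u_i\in W/W_{P_j}$ relative to the flags. We normalize its parabolic degree as
\begin{equation}\label{pardeg}
\deg_{\w}\sigma=\sum_{i=1}^n\langle\lambda_i,u_ix_j\rangle-c_j\,\ell\,d .
\end{equation}
The point is \emph{$\w$-semistable} if $\deg_{\w}\sigma\le0$ for all $j$ and all $\sigma$ \cite{TW}. Such points form an open substack $\Par^{ss}_{\w}$.

\begin{thm}[Teleman {\cite[\S9]{Te}}; see also {\cite[\S\S3.4, 5.1]{Sc}}]\label{quant}
Let $\w$ be weight data of positive level. Every section of $\LL_{\w}$ vanishes outside $\Par^{ss}_{\w}$, and restriction
\[
H^0(\Par,\LL_{\w})\longrightarrow H^0(\Par^{ss}_{\w},\LL_{\w})
\]
is an isomorphism.
\end{thm}

\subsection{Parahoric bundles}

Let $\w$ have positive level. Choose a Galois cover $Y\to X$, with group $\Gamma$, that is branched exactly at the $p_i$. We take a common ramification index $e\ge4$ divisible by $t\ell$ and by the orders of the $t_i$. Let $\Bun$ be the stack of $\Gamma$-equivariant $G$-bundles on $Y$ with local types $t_i$. By Balaji and Seshadri \cite{BS}, it is the stack of parahoric bundles attached to $\w$. Let $\Bun^{ss}$ be the locus where the underlying bundle on $Y$ is semistable. Let $\DD_Y$ be the line bundle on $\Bun$ with fibers $\det R\Gamma(Y,\ad E)^{-1}$.

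The following facts hold for all weight data, including those on the walls of the alcove.

\begin{thm}\label{parahoric}
\leavevmode
\begin{enumerate}
\item \emph{(Schuster \cite[Theorem 1.3 and \S3.3]{Sc})} There is a smooth, proper, surjective, representable morphism $\pi:\Par\to\Bun$. Its fibers are the products of the complete flag varieties of the groups $Z_i$. The line bundle $\LL_{\w}$ is the pullback of a line bundle $\LL$ on $\Bun$.
\item \emph{(\cite{TW}, \cite[\S6]{BK}, \cite[\S3.4]{Sc})} We have $\Par^{ss}_{\w}=\pi^{-1}(\Bun^{ss})$. Some positive powers of $\pi^*\DD_Y$ and $\LL_{\w}$ are isomorphic.
\item \emph{(\cite[\S8]{BS}, \cite[\S9]{Te}; see also \cite[\S8]{AHH})} The stack $\Bun^{ss}$ is of finite type and has a good moduli space $q:\Bun^{ss}\to M$. If nonempty, $M$ is an irreducible projective variety. It is homeomorphic to $\mathcal R_{\w}$. For some $k\ge1$, we have $\LL^k\cong q^*\OO_M(1)$ with $\OO_M(1)$ ample.
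\end{enumerate}
\end{thm}

We use the following properties of good moduli spaces \cite{Al}. We have $q_*\OO=\OO_M$. The functor $q_*$ preserves coherence and commutes with flat base change.

For $\rho\in\mathcal R_{\w}$, let $E_\rho$ be the closed point of $\Bun^{ss}$ over $\rho$. The objects of the introduction are
\[
H=\operatorname{Aut}(E_\rho),\qquad T=H^1(Y,\ad E_\rho)^\Gamma,\qquad F_{\vv}=H^0\bigl(\pi^{-1}(E_\rho),\LL_{\vv}\bigr).
\]
The degrees of $\LL_{\vv}$ on the Schubert lines of a fiber of $\pi$ are affine Dynkin labels of the pairs $(\nu_i,m)$, so they are nonnegative. The Borel--Weil theorem gives the description of $F_{\vv}$ in the introduction. It also shows that higher cohomology vanishes on the fibers. Therefore
\[
\mathcal E_{\vv}=\pi_*\LL_{\vv}
\]
is a vector bundle on $\Bun$, and its fiber at $E_\rho$ is the $H$-module $F_{\vv}$.

\section{Theta functions at a fixed multiple of the level}\label{sections}

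In this section we prove Theorem \ref{uniform}. Put $D=\dim\mathfrak g$ and $a=t\ell$. Let $\XX$ be the orbifold curve obtained from $X$ by taking an $a$-th root of each $p_i$. The cover $Y\to X$ factors through a finite flat map $\varpi:Y\to\XX$ of degree $|\Gamma|$.

The element $t_i^a$ acts trivially on $\mathfrak g$. So for $E\in\Bun$ the equivariant bundle $\ad E$ descends to a vector bundle $V_E$ on $\XX$, of rank $D$ and degree zero. This construction works in families. If $E$ is semistable, then so is $\ad E$, and hence so is $V_E$.

Coherent sheaves on $\XX$ have degrees in $\frac1a\mathbb Z$, and have no $\Ext^i$ for $i\ge2$. Write $\chi(F,F')$ for the Euler form. The stack of vector bundles on $\XX$ is smooth, of dimension $-\chi(F,F)$ at $F$.

\begin{lemma}\label{F0}
There is a vector bundle $F_0$ of rank $a$ on $\XX$ such that $\chi(F_0,I)=a\deg I$ for every coherent sheaf $I$.
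\end{lemma}
\begin{proof}
Start with $F=\bigoplus_{j=0}^{a-1}\OO\bigl(\frac ja\sum_ip_i\bigr)$. Each isotropy group acts on the fiber of $F$ by the regular representation. Hence $\chi(F,I)=a\deg I$ for every simple torsion sheaf $I$. These sheaves and $\OO$ generate $K_0(\XX)$, so
\[
\chi(F,I)=a\deg I+c\rk I,\qquad c=\chi(F,\OO).
\]
Now tensor one summand of $F$ with a line bundle of degree $c$ pulled back from $X$.
\end{proof}

\begin{lemma}\label{quot}
Let $V$ be a semistable bundle on $\XX$ of degree zero and rank at most $D$. Let $I\subset V$ be a subsheaf of degree $-\delta<0$. Then
\[
\hom(I,V/I)\le D^2a\delta .
\]
\end{lemma}
\begin{proof}
Let $\bar I$ be the saturation of $I$, so that $-\delta\le\deg\bar I\le0$. The torsion sheaf $\bar I/I$ has length at most $a\delta$. Therefore $\hom(I,\bar I/I)\le Da\delta$.

Every subsheaf of $V$ has degree at most zero. So every quotient of $I$ has degree at least $-\delta$, and every subsheaf of $V/\bar I$ has degree at most $\delta$. In characteristic zero, maximal slopes add under tensor product; on $\XX$ this follows by pulling back to $Y$. Thus the bundle $A=I^\vee\otimes(V/\bar I)$, if nonzero, has maximal slope at most $2\delta$. Its rank is at most $\lfloor D^2/4\rfloor$.

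For an unmarked point $x$, the bundle $A(-(\lfloor2\delta\rfloor+1)x)$ has no sections. Since $a\delta\ge1$ and $a\ge1$, we get
\[
h^0(A)\le\lfloor D^2/4\rfloor(1+2\delta)\le3\lfloor D^2/4\rfloor\,a\delta .
\]
The lemma follows, because $3\lfloor D^2/4\rfloor+D\le D^2$ for $D\ge3$.
\end{proof}

\begin{prop}\label{orthogonal}
Let $V$ be as in Lemma \ref{quot}. A general deformation $F$ of $F_0^{\oplus D^2}$ satisfies $\Hom(F,V)=\Ext^1(F,V)=0$.
\end{prop}
\begin{proof}
Let $\mathcal F$ be an irreducible open neighborhood of $F_0^{\oplus D^2}$, of finite type, in the stack of vector bundles. Since $\chi(F,V)=0$, it is enough to show that $\Hom(F,V)=0$ for general $F\in\mathcal F$. By passing to Jordan--H\"older factors we may assume that $V$ is stable.

Suppose the assertion fails. After shrinking $\mathcal F$, the spaces $\Hom(F,V)$ form a nonzero vector bundle on it. The pairs $(F,u)$ with $u\ne0$ then form an integral stack $\mathcal H$, and
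\[
\dim\mathcal H\ge1-\chi(F,F).
\]
Shrink $\mathcal H$ so that the cokernel of $u$ is flat over it. Then $I=\operatorname{im}u$ and $F'=\ker u$ vary in flat families. They define a morphism from $\mathcal H$ to the product of a Quot scheme of $V$ and the stack of vector bundles. Its fibers are substacks of the stacks of extensions $[\Ext^1(I,F')/\Hom(I,F')]$, which have dimension $-\chi(I,F')$. Consequently
\begin{align*}
\dim\mathcal H&\le\hom(I,V/I)-\chi(F',F')-\chi(I,F')\\
&=\hom(I,V/I)-\chi(F,F)+\chi(F,I).
\end{align*}
Write $\deg I=-\delta\le0$. Lemma \ref{F0} turns the two estimates into
\[
1\le\hom(I,V/I)-D^2a\delta .
\]
If $\delta>0$, this contradicts Lemma \ref{quot}. If $\delta=0$, then $I=V$ by stability, and the right side is zero.
\end{proof}

For a coherent sheaf $F$ on $\XX$, let $\DD(F)$ be the line bundle on $\Par$ with fiber $\det R\!\Hom(F,V_E)^{-1}$ at a point lying over $E\in\Bun$.

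\begin{lemma}\label{class}
The line bundle $\DD(F)$ depends only on the linear form $\chi(F,\cdot)$. Moreover $\DD(F_0)\cong\LL_{\w}^{2th^\vee}$.
\end{lemma}
\begin{proof}
The construction defines a homomorphism $\DD:K_0(\XX)\to\Pic\Par$. The kernel of the Euler form on $K_0(\XX)$ is $\Pic^0X$. This group is divisible and $\Pic\Par$ is free, so $\DD$ is trivial on it. This proves the first assertion.

Let $F_Y=(\varpi_*\OO_Y)^\vee$. Then $R\!\Hom(F_Y,I)=R\Gamma(Y,\varpi^*I)$. Hence $\DD(F_Y)=\pi^*\DD_Y$, and
\[
\chi(F_Y,I)=|\Gamma|\deg I+(1-g_Y)\rk I .
\]
For an unmarked point $x$ we have $\chi(\OO_x,I)=-\rk I$. Also $\DD(\OO_x)$ is trivial, because the adjoint bundle has trivial determinant. The first assertion now gives $\DD(F_0)^{|\Gamma|}\cong\pi^*\DD_Y^{\,a}$. By Theorem \ref{parahoric}(2), $\DD(F_0)$ is a rational multiple of $\LL_{\w}$.

It remains to compare levels. The family $V_E$ differs from the adjoint bundle of the universal $G$-bundle on $X$ by modifications at the $p_i$. The graded pieces of these modifications are line bundles associated with the flags, which have level zero. By Theorem \ref{LS}, the level of $\DD(F_0)$ is therefore $2h^\vee\rk F_0=2th^\vee\ell$.
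\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $E\in\Bun^{ss}$ be the image of the given parabolic bundle. Choose $F$ as in Proposition \ref{orthogonal} for $V=V_E$. The complex on $\Par$ that defines $\DD(F)$ is locally a map between two vector bundles of equal rank. Its determinant is a global section of $\DD(F)$, which is nonzero wherever the complex is acyclic. In particular it is nonzero at the given point. By Lemma \ref{class}, $\DD(F)\cong\LL_{\w}^{N_G}$.
\end{proof}

\section{Beginning of the proof of the stability theorem: semistable loci}\label{compare}

From now on $\w$ has positive level and $r(\w)\neq0$. Fix a nonzero section $f$ of $\LL_{\w}$. By Theorem \ref{quant}, the locus $\Par^{ss}_{\w}$ is nonempty. The comparison that follows is modeled on the finite dimensional one in \cite{Pe}.

\begin{lemma}\label{loci}
For $N$ in the range \eqref{range}, the substack $\Par^{ss}_{\vv+N\w}$ is independent of $N$ and is contained in $\Par^{ss}_{\w}$.
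\end{lemma}
\begin{proof}
Let $\sigma$ be a reduction to $P_j$, of degree $d$ and positions $u_i$. By \eqref{pardeg},
\[
\deg_{\vv+N\w}\sigma=\Bigl(N+\frac m\ell\Bigr)\deg_{\w}\sigma+\epsilon(\sigma),
\qquad
\epsilon(\sigma)=\sum_i\Bigl\langle\nu_i-\frac m\ell\lambda_i,\ u_ix_j\Bigr\rangle .
\]
The term $\epsilon(\sigma)$ involves neither $d$ nor $N$, and $|\epsilon(\sigma)|\le b(\vv,\w)$.

Choose representatives $u_i\in W$. Since $\sum\lambda_i\in Q$, we also have $\sum u_i^{-1}\lambda_i\in Q$. The pairing of this vector with $x_j$ is an integer, so $\deg_{\w}\sigma$ is an integer.

If $\deg_{\w}\sigma\ne0$, then \eqref{range} shows that $\deg_{\vv+N\w}\sigma$ is nonzero and has the same sign. If $\deg_{\w}\sigma=0$, then $\deg_{\vv+N\w}\sigma=\epsilon(\sigma)$. So the sign never depends on $N$, and a reduction that destabilizes for $\w$ also destabilizes for $\vv+N\w$.
\end{proof}

\begin{prop}\label{restrict}
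For $N$ in the range \eqref{range}, restriction gives an isomorphism
\[
H^0(\Par,\LL_{\vv+N\w})\xrightarrow{\ \sim\ }H^0(\Par^{ss}_{\w},\LL_{\vv+N\w})=H^0(\Bun^{ss},\mathcal E_{\vv}\otimes\LL^N).
\]
\end{prop}
\begin{proof}
The equality is the projection formula for $\pi$. Restriction is injective because $\Par$ is integral. Let $\mathcal U\subset\Par^{ss}_{\w}$ be the common semistable locus of Lemma \ref{loci}.

Suppose first that $\mathcal U$ is nonempty. Then both restriction maps
\[
H^0(\Par,\LL_{\vv+N\w})\to H^0(\Par^{ss}_{\w},\LL_{\vv+N\w})\to H^0(\mathcal U,\LL_{\vv+N\w})
\]
are injective. Their composite is bijective, by Theorem \ref{quant} applied to $\vv+N\w$. So the first map is bijective.

Suppose now that $\mathcal U$ is empty. Then $r(\vv+N'\w)=0$ for all $N'\ge N$, again by Theorem \ref{quant}. Let $s$ be a section of $\LL_{\vv+N\w}$ on $\Par^{ss}_{\w}$. The complement of this locus has finitely many components of codimension one, and $f$ vanishes on each of them. As $\Par$ is smooth, $f^ps$ extends to $\Par$ for large $p$. It is a section of $\LL_{\vv+(N+p)\w}$, so it is zero. Hence $s=0$.
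\end{proof}

\section{Conclusion of the proof of the stability theorem}\label{conclusion}

\subsection{Reduction to the centralizer}

\begin{prop}\label{slice}
Let $\rho\in\mathcal R_{\w}$. Then $\dim M=\dim T\git H$. For every integer $j$, the coherent sheaf $\mathcal G_j=q_*(\mathcal E_{\vv}\otimes\LL^j)$ on $M$ is torsion free, of rank
\[
c=\rk_{\CC[T]^H}\bigl(\CC[T]\otimes F_{\vv}\bigr)^H .
\]
\end{prop}
\begin{proof}
The sheaf $\mathcal G_j$ is torsion free because $\Bun^{ss}$ is integral and dominates $M$.

Since $\pi_*\OO=\OO$, we may regard $f$ as a section of $\LL$. On $\Bun^{ss}$, its power $f^k$ is the pullback of a nonzero section of $\OO_M(1)$. So $f$ trivializes $\LL$ over the preimage of a dense open subset of $M$. The rank of $\mathcal G_j$ is therefore independent of $j$, and we may take $j=0$.

The stack $\Bun^{ss}$ is smooth, with tangent space $T$ and stabilizer $H$ at the closed point $E_\rho$. We apply Luna's slice theorem in the form of \cite[Theorems 1.2 and 4.12]{AHR}. It gives an affine $H$-variety $S$ with a fixed point $o$, and \'etale maps
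\[
M\longleftarrow S\git H\longrightarrow T\git H,
\]
along which both $\Bun^{ss}$ and $[T/H]$ pull back to $[S/H]$. The point $o$ maps to $E_\rho$ and to $0\in T$.

The pullback $\mathcal E$ of $\mathcal E_{\vv}$ to $S$ is an equivariant vector bundle with fiber $F_{\vv}$ at $o$. As $H$ is reductive and $S$ is affine, there is an equivariant map $\OO_S\otimes F_{\vv}\to\mathcal E$ that is the identity at $o$. The locus where it is not an isomorphism is closed, invariant, and disjoint from the closed orbit $\{o\}$. Its image in $S\git H$ is thus closed and misses the image of $o$. After shrinking $S\git H$, we have $\mathcal E\cong\OO_S\otimes F_{\vv}$.

By flat base change, $\mathcal G_0$ and $(\CC[T]\otimes F_{\vv})^H$ both pull back to $(\CC[S]\otimes F_{\vv})^H$ on $S\git H$. The varieties $M$ and $T\git H$ are irreducible, and the two maps are \'etale. So the ranks agree, and so do the dimensions.
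\end{proof}

\subsection{Proofs of the main results}

Write $N=j+kN'$ with $0\le j<k$. By Proposition \ref{restrict} and the projection formula,
\begin{equation}\label{hilbert}
r(\vv+N\w)=h^0\bigl(M,\mathcal G_j(N')\bigr)\qquad\text{in the range \eqref{range}.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{value}]
Here $M$ is a point, so the right side of \eqref{hilbert} is the rank $c$ of $\mathcal G_j$. By Proposition \ref{slice}, $\CC[T]^H=\CC$. Hence $c=\dim(\CC[T]\otimes F_{\vv})^H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
The center acts trivially on $T$, so $\CC[T]^H=\CC$ forces $T=0$. It acts trivially on $F_{\vv}$ because $\sum\nu_i\in Q$. Now apply Theorem \ref{value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $d=\dim M$, and let $\Delta$ be the degree of $\OO_M(1)$. By \eqref{hilbert} and Proposition \ref{slice}, in each residue class modulo $k$ we have
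\[
r(\vv+N\w)=\frac{c\,\Delta}{d!}\Bigl(\frac Nk\Bigr)^d+o(N^d).
\]
For $\vv=0$ the rank is one, since $q_*\OO=\OO_M$. Dividing gives the limit.

If $c=0$, then the torsion free sheaves $\mathcal G_j$ vanish. So $r(\vv+N\w)=0$ for large $N$, and by monotonicity for all $N$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Take $\vv=0$.

$(2)\Rightarrow(3)$. Multiplication by a nonzero section of some $\LL_{\vv+N_0\w}$ shows that $r(N\w)$ is bounded. Suppose that $s$ and $s'$ are linearly independent sections of $\LL_{N\w}$. Binary forms split into linear factors and $\Par$ is integral. So the $p+1$ monomials of degree $p$ in $s$ and $s'$ are linearly independent, for every $p$. This contradicts boundedness. Thus $r(N\w)\le1$, and equality holds because $f^N\ne0$.

$(3)\Rightarrow(4)$ is immediate.

$(4)\Rightarrow(5)$. Every section of $\LL_{N_G\w}$ is a multiple of $f^{N_G}$. By Theorem \ref{uniform}, $f$ vanishes nowhere on $\Par^{ss}_{\w}$. Then $f^k$ trivializes the ample line bundle $\OO_M(1)$. So the projective variety $M$ is a point.

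$(5)\Rightarrow(1)$ follows from Theorem \ref{value}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{divisors}]
Belkale, Gibney and Mukhopadhyay \cite{BGM} prove the following additivity in genus zero. If $r(\w)=1$ and $r(\vec u+\w)=r(\vec u)$, then $\mathbb D_{\vec u+\w}=\mathbb D_{\vec u}+r(\vec u)\,\mathbb D_{\w}$. By Theorems \ref{main} and \ref{value}, these hypotheses hold for $\vec u=\vv+N\w$.
\end{proof}

We end with four examples, all for three points on $\mathbb P^1$.

\begin{examp}\label{level}
For $\w=(0,0,0;1)$ we have $H=G$ and $T=0$. Theorem \ref{value} says that conformal blocks of high level are tensor invariants. Take $G=\mathrm{SL}_2$ and $\vv=(2p\omega_1,2p\omega_1,2p\omega_1;2p)$ with $p\geq 1$. Then $b(\vv,\w)=3p$, and \eqref{range} reads $N>p$. The fusion coefficient $r(\vv+N\w)$ is $0$ for $N<p$ and $1$ for $N\ge p$.
\end{examp}

\begin{examp}
Let $G=\mathrm{SL}_s$. Suppose that $r(\w)\ne0$, that $t_1$ and $t_2$ are regular, and that $t_3$ has an eigenvalue of multiplicity $s-1$. Suppose also that $\mathcal R_{\w}$ contains an irreducible local system. This system is hypergeometric up to a twist, so it is the only point of $\mathcal R_{\w}$ by Levelt's theorem \cite[Theorem 3.5]{BH}. For $\sum\nu_i\in Q$, Corollary \ref{product} says that $r(\vv+N\w)$ stabilizes to the dimension of one irreducible representation of $\mathfrak{sl}_{s-1}$. This representation depends only on $\nu_3$ and $m$.
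\end{examp}

\begin{examp}
Let $G=E_8$ and $\w=(\omega_1,\omega_1,0;2)$, in Bourbaki's numbering. The only local system has image generated by the involution $t_1$. So $H$ is the symmetric subgroup of type $D_8$. The invariant direct image of $\ad E_\rho$ on $\mathbb P^1$ is a sum of copies of $\OO$ and $\OO(-1)$, so $T=0$. For a dominant weight $\nu$, Theorem \ref{value} gives
\[
r(N\omega_1,N\omega_1,\nu;2N)=\dim V_\nu^{H}\qquad\text{for }N>\max_j\langle\nu,\omega_j\rangle .
\]
By the Cartan--Helgason theorem, this is $1$ if all labels of $\nu$ are even, and $0$ otherwise.
\end{examp}

\begin{examp}\label{dilation}
The dilation in Theorem \ref{main}(4) cannot be omitted, even for simply laced groups. Let $G$ be of type $D_s$ with $s\ge4$, or of type $E$. Take $\w=(\theta,\theta,\theta;\ell)$ with $\ell$ large. Then $r(\w)=1$, since $\mathfrak g$ occurs once in $\mathfrak g\otimes\mathfrak g$.

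Invariants of weight $(2\theta,2\theta,2\theta)$ are invariant functions of degree $(2,2,2)$ on triples of minimal nilpotent elements. Two such functions are
\[
\langle x,[y,z]\rangle^2\qquad\text{and}\qquad\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle .
\]
On rank one nilpotent matrices in a root subalgebra $\mathfrak{sl}_3$, they restrict to $(A-A')^2$ and $AA'$. Here $A=\operatorname{tr}(xyz)$ and $A'=\operatorname{tr}(xzy)$. The second function is not identically zero. At $(x,y,z)=(E_{12},E_{23},E_{31})$ it vanishes, while the first does not. So $r(2\w)\ge2$, and $\w$ is not stable.
\end{examp}

\end{document}
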